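\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\bbC{{\mathbb C}}\def\bbD{{\mathbb D}}\def\bbH{{\mathbb H}}
\def\bbR{{\mathbb R}}\def\bbT{{\mathbb T}}
\def\cA{{\mathcal A}}\def\cC{{\mathcal C}}\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}\def\cJ{{\mathcal J}}\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}\def\cU{{\mathcal U}}\def\cW{{\mathcal W}}
\def\bn{{\bf n}}\def\br{{\bf r}}\def\bs{{\bf s}}\def\bff{{\bf f}}\def\bb{{\bf b}}
\def\ess{\sigma_{\rm ess}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Essential spectra for harmonic symbols]{On essential spectra of Bergman-Toeplitz operators with harmonic symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

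\subjclass{Primary 47A10, 47B35; secondary 30H20, 47A55, 47A75}

\begin{abstract}
We study which compact sets are essential spectra of Toeplitz operators with bounded harmonic symbols on the Bergman space of the disc. We prove that such a set always has a component whose convex hull contains all other components in its interior. This takes the place of the connectedness theorem of Widom and Douglas.

The main result is a converse: if $\Omega$ is any bounded domain and $L$ is any compact subset of its convex hull, then $\overline\Omega\cup L$ is exactly the essential spectrum of such an operator. The two theorems characterize the Hausdorff limits of these essential spectra, and they characterize the essential spectra themselves among finite disjoint unions of closed domains and points. The proof uses a nearly periodic chain of weakly coupled cells to remove a chosen eigenvalue of a Toeplitz operator.
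\end{abstract}

\maketitle

\section{Introduction.}

The spectrum and the essential spectrum of a bounded Toeplitz operator on the Hardy space are connected, see \cite{W}, \cite{D}. The nearest relatives of these operators on the Bergman space $A^2(\bbD)$ are the Toeplitz operators $T_\varphi$ with bounded harmonic symbols, and for them the possible shapes of the essential spectrum $K=\ess(T_\varphi)$ have not been known. We show that the problem is governed by one geometric condition:
\begin{equation}\label{1.1}
K \text{ has a connected component } K_0 \text{ with } K\setminus K_0\subset {\rm int}\,\conv K_0 .
\end{equation}
By Theorem \ref{thN}, this holds for every bounded harmonic $\varphi$. The main result, Theorem \ref{thS}, states that for every bounded domain $\Omega$ and every compact $L\subset\conv\Omega$ there is a bounded harmonic $\varphi$ with
\begin{equation}\label{1.2}
\ess(T_\varphi)=\overline\Omega\cup L .
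\end{equation}
The whole essential spectrum is prescribed here, and $\Omega$ need not surround $L$. It may be an arbitrarily thin neighborhood of a slightly bent arc, with $L$ anywhere between the arc and its chord. The resulting necessary and sufficient conditions are collected in Corollary \ref{cor}.

Let us review earlier work. McDonald and Sundberg \cite{MS} proved that $\ess(T_\varphi)$ is connected if the harmonic symbol is real or has piecewise continuous boundary values, and they asked whether it is always connected. Sundberg and Zheng \cite{SZ} found an example with an isolated point. Guo, Zhao and Zheng \cite{GZZ} obtained isolated eigenvalues for harmonic polynomials $\bar z+p(z)$; see also \cite{GKLN}, \cite{CLYZ}. Taskinen \cite{T} used periodic domains with thin ligaments to construct non-harmonic symbols whose essential spectra have separate parts near any given finite set of real numbers, and he left open whether harmonic symbols can do the same. A special case of \eqref{1.2} answers this positively, with symbols which are necessarily complex valued.

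It is easy to create an eigenvalue near a given point of $\conv\Omega$ by a symbol with boundary values in $\Omega$. The difficulty is that other eigenvalues appear with it. We remove them one at a time by attaching a long chain of small cells to the symbol (Proposition \ref{prR}). The chain is tuned to act like two Jordan blocks, which amplify an arbitrarily weak coupling. Its range of action is therefore independent of the symbol being corrected, and this makes a continuity argument possible.

Weakly coupled copies of one cell are the theme of \cite{T}, and the passage from eigenvalues to the essential spectrum by sparse repetition goes back to \cite{SZ}. We also borrow interaction matrices from \cite{HS}, exponential weights from \cite{CT}, and the instability of long Jordan blocks from the theory of pseudospectra \cite{TE}. The index argument for Theorem \ref{thN} is akin to the gap filling argument in \cite{LT}. We do not decide exactly which sets satisfying \eqref{1.1} occur when $K_0$ is not the closure of a domain, or when other components accumulate at $\partial\conv K$.

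We turn to notation. The unit circle is $\bbT$, the upper half-plane is $\bbH$, and $\langle z\rangle=1+|z|$. Unspecified integrals and the inner product $(\cdot|\cdot)$ refer to area measure. We write $P$ for the Bergman projection, $T_\varphi h=P(\varphi h)$, and $\ess$ for the Fredholm essential spectrum. A bounded boundary function and its Poisson extension are denoted by the same letter. Conformal maps induce unitary equivalences of Toeplitz operators, so we pass freely between $\bbD$ and $\bbH$. The Bergman kernel of $\bbH$ is $K_\bbH(z,w)=-\pi^{-1}(z-\bar w)^{-2}$. Multiplicities of eigenvalues are algebraic.

Three known facts will be needed. Put $b_w(z)=(w-z)/(1-\bar wz)$. A {\it limit symbol} of a bounded harmonic $\varphi$ is a locally uniform limit of $\varphi\circ b_{w_n}$ with $|w_n|\to1$. By normal families, the limit operators of $T_\varphi$ are the Toeplitz operators with these symbols. Hence the main theorem of \cite{H}, which sharpens \cite{Su}, gives the following.

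\begin{lemma}\label{lemH}
The set $\ess(T_\varphi)$ is the union of the spectra $\sigma(T_\psi)$ over all limit symbols $\psi$ of $\varphi$. In particular, it equals $\varphi(\bbT)$ if $\varphi\in C(\bbT)$.
\end{lemma}

Let $F(\lambda)$ be a holomorphic Fredholm family on a domain, invertible at some point. The points where it is not invertible are its {\it characteristic values}. The next lemma is contained in \cite{GS}.

\begin{lemma}\label{lemGS}
Characteristic values are isolated and have finite multiplicities. These are unaffected by invertible holomorphic factors, and for $F=\lambda-T$ they are the multiplicities of the eigenvalues. Two families with $\|F^{-1}(F_1-F)\|<1$ on a circle have the same total multiplicity inside it. At a characteristic value of multiplicity one, $F^{-1}$ has a simple pole. If $x$ is holomorphic and $y$ is antiholomorphic, the multiplicity for $F-(\cdot|y)x$ is that for $F$ plus the order of the meromorphic function $1-(F^{-1}x|y)$, provided this function is not identically zero.
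\end{lemma}

Let $\varrho$ be the hyperbolic distance, with density $1/{\rm Im}\,z$ on $\bbH$. Let $P_R$ be the operator with kernel $K_\bbH 1_{\{\varrho<R\}}$.

\begin{lemma}\label{lemSch}
The kernel $|K_\bbH|e^{\varrho/4}$ defines a bounded operator on $L^2(\bbH)$. Hence $\|P-P_R\|\to0$ as $R\to\infty$, and $\|\omega P\omega^{-1}-P\|\le C\eta$ whenever $\log\omega$ is $\eta$-Lipschitz with respect to $\varrho$ and $\eta\le1/8$.
\end{lemma}

This is the Schur test with the function $({\rm Im}\,z)^{-1/2}$, since $e^{\varrho(z,w)}\le|z-\bar w|^2/({\rm Im}\,z\,{\rm Im}\,w)$.

\section{Preliminaries on continuous symbols.}

Fix a Jordan domain $\Omega_0$ and a point $c\in\Omega_0$. The set
$$
\cS=\{\varphi\in C(\bbT):\ \varphi(\bbT)\subset\Omega_0,\ \varphi(1)=c\}
$$
is open and connected in an affine hyperplane of $C(\bbT)$. For $\varphi\in\cS$, the spectrum of $T_\varphi$ in the connected set $\bbC\setminus\overline\Omega_0$ consists of isolated eigenvalues of finite multiplicity. For a simple eigenvalue $\lambda$ we denote by $u,u^*$ eigenfunctions of $T_\varphi,T_\varphi^*$ with $(u|u^*)=1$. Then $\lambda$ is locally a holomorphic function of $\varphi$. Its differential $h\mapsto(T_hu|u^*)$ is an absolutely continuous measure on $\bbT$ of total mass one.

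\begin{lemma}\label{lemReg}
Let $\varphi\in C(\bbT)$ be real analytic on an open arc $I$, and let $T_\varphi u=\lambda u$ with $\lambda\notin\varphi(\bbT)$. Then $u$ extends holomorphically across $I$. If $\varphi=c$ on $I$, the extension is bounded by $C\|u\|$ near any given point of $I$, uniformly as long as $\|\varphi\|_\infty$ and $|\lambda-c|^{-1}$ stay bounded.
\end{lemma}

Proof. As in \cite{SZ}, we derive a differential equation. Write $\varphi=F+\bar G$, where $F,G\in H^4$, and let $U$ be the primitive of $u$ with $U(0)=0$. Then $\|U\|_{H^4}\le C\|u\|$. Let $U_1$ be the Riesz projection of $\bar GU\in L^2(\bbT)$ onto $H^2$. Testing the eigenvalue equation with monomials gives $(F-\lambda)U'+U_1'=0$.

Put $G^*(z)=\overline{G(1/\bar z)}$. Since $F+G^*=\varphi$ on $I$, both $F$ and $G^*$ extend across $I$ by Morera's theorem. So does $U_1-G^*U$, whose boundary values are those of an $H^2$-function of the exterior disc. Thus
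$$
(F+G^*-\lambda)U'+(G^*)'U=-(U_1-G^*U)'
$$
is a nonsingular linear equation with holomorphic data near $I$. Both claims follow. \ $\Box$

\medskip

For an open set $\cU\supset\overline\Omega_0$, let $\cS(\cU)$ consist of those $\varphi\in\cS$ for which all eigenvalues of $T_\varphi$ outside $\cU$ are simple.

\begin{lemma}\label{lemGen}
The set $\cS(\cU)$ is open, dense in $\cS$, and connected.
\end{lemma}

Proof. Openness is clear. On a small ball of $C(\bbT)$ around $\varphi_0\in\cS$, the eigenvalues near $\sigma(T_{\varphi_0})\setminus\cU$ are the roots of a monic polynomial with holomorphic coefficients. Its discriminant is unchanged when a constant is added to the symbol. It suffices to show that the discriminant is not identically zero on the ball, because $\cS\setminus\cS(\cU)$ is then locally contained in a proper analytic subset of $\cS$.

Suppose it is. On a smaller ball there is then a holomorphic eigenvalue $\lambda(\varphi)$ of multiplicity at least two for which $\dim\ker(T_\varphi-\lambda(\varphi))$ is constant. Choose $\varphi=F+\bar G$ in this ball, with $F,G$ entire and $F$ not rational. Since $\lambda$ is not simple, there are nonzero $u\in\ker(T_\varphi-\lambda)$ and $v\in\ker(T_\varphi-\lambda)^*$ with $(u|v)=0$. For any $h$, the vector $u$ extends to a holomorphic family of eigenvectors of $T_{\varphi+th}$. Differentiation at $t=0$ gives $(T_hu|v)=0$. In particular, $u\perp z^kv$ for all $k\ge0$.

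By Lemma \ref{lemReg}, $v$ is holomorphic on $\overline\bbD$. The orthogonal complement of its polynomial multiples is therefore spanned by finitely many reproducing kernels and their derivatives, and it is invariant under $T_{\bar G}$. Hence $F=\lambda-T_{\bar G}u/u$ is rational, a contradiction. \ $\Box$

\medskip

We now pass to $\bbH$. Let $f\in C_c(\bbR)$ be such that $c+f$ maps $\bbR$ into $\Omega_0$. This symbol is conformally equivalent to an element of $\cS$. Let $\lambda\notin\overline\Omega_0$ be a simple eigenvalue of $T_{c+f}$. Lemma \ref{lemReg}, and dominated convergence in $(\lambda-c)u=P(fu)$ along the imaginary axis, give
\begin{equation}\label{2.1}
u(z)=u_\infty z^{-2}+O(|z|^{-3}),\qquad u_\infty=-\frac1{\pi(\lambda-c)}\int_\bbH fu ,
\end{equation}
and similarly for $u^*$. We call
$$
\kappa=u_\infty\int_\bbH f\,\overline{u^*}
$$
the {\it coupling constant} of $\lambda$. It is nonzero if and only if $u_\infty u^*_\infty\neq0$. Replacing $f$ by $f(\cdot/l)$ multiplies it by $l^2$.

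Let $\cC$ be the space of $f\in C_c(\bbR)$ with $\int_\bbR f\,dx=\int_\bbR xf\,dx=0$. Expanding the Poisson kernel shows that such $f$ satisfy
\begin{equation}\label{2.2}
|f(z)|\le C|z|^{-4}\,{\rm Im}\,z\qquad\text{for large }|z|.
\end{equation}

\begin{lemma}\label{lemPos}
By an arbitrarily small perturbation in $C(\bbT)$ and a conformal map, any $\varphi\in\cS(\cU)$ can be brought to the form $c+f$, $f\in\cC$, where all eigenvalues outside $\cU$ are simple and have nonzero coupling constants. One given eigenvalue outside $\cU$ can be kept fixed.
\end{lemma}

Proof. Choose $e\in C(\bbT)$, vanishing near $1$, on which the differential of the given eigenvalue is nonzero. After any perturbation of small size $t$, this eigenvalue can be restored by adding $O(t)e$. We may thus assume that $\varphi=c$ and $e=0$ on an arc. By Lemma \ref{lemReg}, the arc contains a point where none of the finitely many relevant functions $u,u^*$ vanishes. Sending it to infinity, we get a symbol $c+f$, $f\in C_c(\bbR)$, with nonzero coupling constants.

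Take $\chi_0,\chi_1\in C_c(\bbR)$ with $\int x^i\chi_j\,dx=\delta_{ij}$ for $i,j=0,1$. For $h\in C_c(\bbR)$ put
$$
h^R=h-R^{-1}\chi_0(\cdot/R)\int h\,dx-R^{-2}\chi_1(\cdot/R)\int xh\,dx\ \in\ \cC .
$$
Let $f_R=(f+t_Re)^R$, where $t_R=O(1/R)$ restores the given eigenvalue. The eigenfunctions change by $O(1/R)$ in norm. Moreover, $|f_R(z)|\le C\min(\langle z\rangle^{-1},R^2\langle z\rangle^{-3})$, so that $\|f_R\|_{L^2(\bbH)}^2=O(\log R)$. Hence $\int f_Ru_R=\int f_Ru+o(1)\to\int fu$, and likewise for $u^*$. Any large $R$ will do. \ $\Box$

\section{Preliminaries on weakly coupled cells.}

Fix $\gamma=100$. For a matrix $M$ with blocks $M_{jk}$, $1\le j,k\le N$, of a fixed size, we use the submultiplicative norm
$$
\|M\|_*=\sum_n\gamma^{2|n|}\max_{j-k=n}|M_{jk}| .
$$
The symbols $O$ and $o$ for matrices refer to this norm. It dominates the operator norms on the spaces $E_+$ and $E_-$ of block vectors, normed by $\sum_j\gamma^j|\xi_j|$ and $\max_j\gamma^{-j}|\xi_j|$, respectively.

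Let $\Sigma_0\supset\overline\Omega_0$ be compact, $a\notin\Sigma_0$, and $r_0={\rm dist}(a,\Sigma_0)/2$. Let $\cF$ be a compact subset of a finite dimensional subspace of $\cC$. We assume for each $g\in\cF$ that $c+g$ maps $\bbR$ into $\Omega_0$, and that $\sigma(T_{c+g})\setminus\Sigma_0$ is one simple eigenvalue, which lies in $B(a,r_0/2)$ and has a nonzero coupling constant.

Consider sites $v=(j,i)$, where $1\le j\le N$ and $i$ runs over $\{1,2,3\}$, or over $\{1,2\}$. A second site will be written $w=(k,i')$. For a large $\Lambda$ and a small $\delta>0$ set
$$
x_v=2^{i-1}\Lambda^j,\qquad \ell_v=\delta\Lambda^j .
$$
At each site choose $g_v\in\cF$ with eigenvalue $a+\delta^2p_v$ and coupling constant $m_v^2$, where the $p_v$ lie in a fixed bounded set. Normalize its eigenfunctions by $u_\infty=m_v$, so that also $\int g_v\overline{u^*}=m_v$. Define
$$
f_v(z)=g_v\Big(\frac{z-x_v}{\ell_v}\Big),\qquad u_v(z)=\frac1{\ell_v}u\Big(\frac{z-x_v}{\ell_v}\Big),
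$$
and $u_v^*$ in the same way. Put $f=\sum f_v$, $V=T_f$ and $T=c+V$. For small $\delta$ the supports on $\bbR$ are disjoint, so $c+f$ maps $\bbR$ into $\Omega_0$.

Given $\eta>0$, let $\cA_\pm$ be the space of holomorphic $h$ with $\langle z\rangle^{\pm\eta}h\in L^2(\bbH)$. Let $B_t=\bbH\cap B(0,t)$.

\begin{lemma}\label{lemTB}
There is $\eta\in(0,1/8]$, depending only on $\cF$, such that for every fixed $\Lambda$ with $\Lambda^\eta\ge2\gamma^2$ the following holds as $\delta\to0$, uniformly in $N$ and in the choice of the $g_v$.

$(i)$ The spectrum of $T$ lies within $o(1)$ of $\Sigma_0\cup\{a\}$. If $Q$ is the Riesz projection of the part near $a$, then $(\lambda-T)^{-1}(1-Q)$ is bounded outside any fixed neighborhood of $\Sigma_0$.

$(ii)$ The vectors $Qu_v$ form a basis of the range of $Q$, and the matrix with entries $(Qu_v|u_w^*)$ is $I+o(1)$. In this basis $\delta^{-2}(T-a)$ has the matrix $M=M^0+o(1)$, where
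$$
M^0_{vv}=p_v,\qquad M^0_{wv}=\frac{m_vm_w\Lambda^{j+k}}{(x_v-x_w)^2}\quad(v\ne w).
$$

$(iii)$ The operator $V$ is bounded from $\cA_-$ to $L^4(B_2)$. Let $\xi$ range over a bounded subset of $E_-$, and put $x=\sum\xi_vQu_v$. Then $x=V^2x'$ with $x'$ bounded in $\cA_-$, the functions $x/\delta$ are bounded and equicontinuous on $\overline{B}_1$, and
\begin{equation}\label{3.1}
x(0)=\delta\Big(\sum_v4^{1-i}\Lambda^{-j}m_v\xi_v+o(1)\Big).
\end{equation}
The corresponding statements hold for $V^*$ and $y=\sum\bar\xi_vQ^*u_v^*$, with $-\pi(a-c)\overline{y(0)}$ on the left of \eqref{3.1}.
\end{lemma}

Proof. $1^\circ$. Let $H_v$ be the half-disc with center $x_v$ and radius $\delta^{1/2}\Lambda^j$. By \eqref{2.2}, $\sum|f_v|(1-1_{H_v})=O(\delta^{3/2})$. Let $R=R(\delta)\to\infty$ so slowly that the hyperbolic $R$-neighborhoods of the $H_v$ are disjoint. Extend $V$ by zero to $L^2(\bbH)$. By Lemma \ref{lemSch}, it differs by $o(1)$ from the orthogonal sum of the operators $P_R1_{H_v}f_vP_R$, and each summand differs by $o(1)$ from $Pf_vP$. This proves $(i)$ and shows that the rank of $Q$ is the number of sites.

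It also bounds the resolvent on the circle $|\lambda-a|=r_0$ by a constant depending only on $\cF$. Take $\eta$ small in terms of this constant. By Lemma \ref{lemSch} and a Neumann series, the resolvent on the circle is then bounded in the norm $\|\omega h\|$ whenever $\log\omega$ is $\eta$-Lipschitz. (Unbounded $\log\omega$ are treated by truncation.) By contour integration, the same holds for $Q$, for the inverse of $V$ on the range of $Q$, and for the operator $R_a$ which inverts $T-a$ on $\ker Q$ and vanishes on the range of $Q$.

$2^\circ$. Let $\omega_j=\max(\langle z\rangle/\Lambda^j,\Lambda^j/\langle z\rangle)^\eta$, so that $\omega_j\omega_k\ge\Lambda^{\eta|j-k|}$. By \eqref{2.1}, $\|\omega_ju_v\|\le C$ and $\int\omega_j^2|u_v|^2\,{\rm Im}\,z\le C\ell_v$. We claim that
\begin{equation}\label{3.2}
\int|f_w|\,\omega_j^2|u_v|^2\le C\delta^4\Lambda^{-|j-k|},\qquad v\neq w .
\end{equation}
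Let $d=|x_v-x_w|$, which is comparable to $\Lambda^{\max(j,k)}$. Where $|z-x_v|<d/2$, we have $|f_w|\le C\ell_w^3d^{-4}\,{\rm Im}\,z$, which contributes at most $C\ell_v\ell_w^3d^{-4}$. Elsewhere $|u_v|\le C\ell_vd^{-2}$, which contributes at most $C\ell_v^2\ell_w^2d^{-4}\Lambda^{2\eta|j-k|}$. This proves \eqref{3.2}. Since
$$
h_v:=(T-a)u_v=\delta^2p_vu_v+\sum_{w\neq v}P(f_wu_v)
$$
and $(1-Q)u_v=R_ah_v$, we obtain
\begin{equation}\label{3.3}
\|\omega_jh_v\|+\|\omega_j(1-Q)u_v\|\le C\delta^2 .
\end{equation}
The same estimates hold for $u_v^*$ and $h_v^*=(T-a)^*u_v^*$.

$3^\circ$. For $v\ne w$, \eqref{3.2} gives
\begin{equation}\label{3.4}
(a+\delta^2p_w-c)(u_v|u_w^*)=\int f_wu_v\overline{u_w^*}=O(\delta^2\Lambda^{-|j-k|/2}).
\end{equation}
Together with \eqref{3.3} and the value of the rank, this proves the first sentence of $(ii)$. Next,
$$
((T-a)Qu_v|u_w^*)=(h_v|u_w^*)-(R_ah_v|h_w^*),
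$$
and the last term is $O(\delta^4\Lambda^{-\eta|j-k|})$. By \eqref{3.2} and the Cauchy-Schwarz inequality, the sites other than $v,w$ contribute an error of the same size to $(h_v|u_w^*)$. Up to such errors, there remain $\delta^2p_v$ if $v=w$, and the integral in \eqref{3.4} if $v\ne w$.

In that integral substitute $z=x_w+\ell_wz'$. For bounded $z'$ we have $u_v(z)=m_v\ell_v(x_w-x_v)^{-2}(1+o(1))$. By \eqref{3.2}, large $z'$ contribute an arbitrarily small multiple of $\delta^2$. Hence the integral is $\delta^2(M^0_{wv}+o(1))$. The bound \eqref{3.4} turns this into convergence in $\|\cdot\|_*$, and $(ii)$ follows.

$4^\circ$. The norm of $u_v$ in $\cA_-$ is $O(\Lambda^{-\eta j})$, so $x=V^2x'$ by $1^\circ$. By \eqref{2.2}, $\|\langle z\rangle^{\eta-2}f\|\le C\delta$, and $|f|\le C\delta^3\,{\rm Im}\,z$ on $B_3$. Thus, for $t=2,3$ and $z\in B_{t-1}$,
$$
|Vh(z)|\le C\delta\|h\|_{\cA_-}+C\delta^3\int_{B_t}\frac{|h(z')|}{|z-\bar z'|}\,dA(z') .
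$$
Taking $t=3$ gives the $L^4$-bound by Young's inequality. The kernel $K_\bbH(z,z')\,{\rm Im}\,z'$ is continuous in $z\in\overline B_1$ with values in $L^{4/3}(B_2)$. Hence the same splitting with $t=2$ shows that $x/\delta$ is bounded and equicontinuous. By \eqref{3.3}, $\delta^{-1}(x-\sum\xi_vu_v)$ tends to zero in $L^2(B_1)$, and therefore uniformly. Now \eqref{3.1} follows from \eqref{2.1}. The proof for $y$ is the same. \ $\Box$

\medskip

Let now $\cW\supset\overline\Omega_0$ be open. Call $a\in\partial\cW$ {\it accessible} if it lies on the boundary of an open disc contained in $\cW$, and denote by $\nu$ the inner unit normal of this disc at $a$. Call $g\in\cC$ a {\it resonator} if $c+g$ maps $\bbR$ into $\Omega_0$, the point $a$ is a simple eigenvalue of $T_{c+g}$ with nonzero coupling constant, and the rest of the spectrum lies in $\cW$.

\begin{lemma}\label{lemRes}
Assume that $a$ is accessible and that a resonator exists. Then for every $\kappa_0\ne0$ there is a holomorphic family $g_{\lambda,\kappa}$ in a finite dimensional subspace of $\cC$, defined near $(a,\kappa_0)$, such that $g_{a,\kappa_0}$ is a resonator and $T_{c+g_{\lambda,\kappa}}$ has the eigenvalue $\lambda$ with coupling constant $\kappa$.
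\end{lemma}

Proof. Let $g$ be a resonator with coupling constant $\kappa$. A large dilate $e$ of a function in $\cC$ which equals one near $0$ satisfies $(T_eu|u^*)\ne0$. So the line through $g$ in the direction $e$ is locally parametrized by the eigenvalue. Apply Lemma \ref{lemTB} to this family with $N=1$, two sites, and $p_1=t-\kappa q$, $p_2=t-\kappa/q$. Then
$$
M=\begin{pmatrix}t-\kappa q&\kappa\\ \kappa&t-\kappa/q\end{pmatrix}+o(1).
$$
The limit has the eigenvalue $t$, with left and right eigenvector $(1,q)$, and the eigenvalue $t+\mu$, where $\mu=-\kappa(q+1/q)$. Choose $q_0$ so that $|\mu|$ is small and ${\rm Re}(\mu/\nu)>0$; then $q_0^4\neq1$. For $(t,q)$ near $(0,q_0)$ and small $\delta$, the second eigenvalue of $T$ lies in $\cW$.

Here $f\in\cC$ and $\|f\|_{L^2(\bbH)}=O(\delta)$. By \eqref{3.2} and \eqref{3.3}, $\int fQu_v=\int f_vu_v+O(\delta^3)$, and similarly for the adjoint. So the first eigenvalue $\lambda$ of $T$ has the coupling constant
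$$
\tilde\kappa=\delta^2\Lambda^2\Big(\kappa\frac{(1+q)^2}{1+q^2}+o(1)\Big)=\delta^2\Lambda^2\Big(\kappa-\frac{2\kappa^2}\mu+o(1)\Big).
$$
The holomorphic maps $(t,q)\mapsto(\delta^{-2}(\lambda-a),\delta^{-2}\Lambda^{-2}\tilde\kappa)$ thus converge uniformly to a map which is biholomorphic near $(0,q_0)$. After a dilation we obtain the required family for every positive multiple $\kappa_0$ of $\kappa-2\kappa^2/\mu$.

As $\mu$ varies, this covers all arguments within less than $\pi/2$ of $\arg(-\kappa^2/\nu)$. Repeating the construction with the new resonators covers all arguments. \ $\Box$

\section{Essential spectrum of a Toeplitz operator with harmonic symbol.}

\begin{theorem}\label{thN}
Let $\varphi$ be bounded and harmonic on $\bbD$, and let $K=\ess(T_\varphi)$. Then one component $K_0$ of $K$ contains both the essential range of the boundary function and the set $K\cap\partial\conv K$. In particular, \eqref{1.1} holds.
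\end{theorem}

Proof. Let $E(\varphi)$ be the set of constant limit symbols. It is closed, it contains all nontangential limits, and it lies in $K$. Considering the numerical range, we get $\sigma(T_\varphi)\subset\conv E(\varphi)$. Let $K=K_1\cup K_2$ with disjoint compact sets, where $K_1$ meets $E(\varphi)$. It suffices to show that $K_1$ contains $E(\varphi)$ and $K\cap\partial\conv K$.

$1^\circ$. Let $\mathfrak A$ be the unital $C^*$-algebra generated by $T_\varphi$. Its image in the Calkin algebra contains the Riesz idempotent of $K_1$ and the range projection of this idempotent. The latter lifts to an orthogonal projection $Q\in\mathfrak A$. Put $U_wh=b_w'\,h\circ b_w$ and $Q_w=U_wQU_w$.

Suppose that $\varphi\circ b_{w_n}\to e\in E(\varphi)$. For each $X\in\mathfrak A$, the operators $U_{w_n}XU_{w_n}$ converge strongly to a scalar $\chi(X)$. The character $\chi$ vanishes on compact operators, and $\chi(T_\varphi)=e$. Hence $\chi(Q)$ is $1$ if $e\in K_1$ and $0$ if $e\in K_2$.

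Let $S$ be the isometric shift of the normalized monomials $e_0,e_1,\ldots$. The operators $S-T_z$ and $Pz(1-P)$ are compact, and $[T_\psi,T_z]=Pz(1-P)\psi P$. Thus $[T_\psi,S]$ is compact, and it tends to zero in norm when $\psi$ tends boundedly and pointwise to a constant. Passing to $\mathfrak A$, we see that $[Q_w,S]$ is compact and $\|[Q_{w_n},S]\|\to0$.

Consequently, $F_w=Q_wSQ_w+1-Q_w$ is Fredholm. Its index is that of $QT_{b_w}Q+1-Q$, which is independent of $w$ by norm continuity. On the other hand,
$$
F_{w_n}^*F_{w_n}\to1,\qquad F_{w_n}F_{w_n}^*\to1-\chi(Q)(\cdot|e_0)e_0
$$
in norm, so the index is $-\chi(Q)$. Hence $\chi(Q)$ does not depend on $e$, and $E(\varphi)\subset K_1$. In particular, $\sigma(T_\psi)=\conv E(\psi)$ for real harmonic $\psi$, as in \cite{MS}.

$2^\circ$. Let $\lambda\in K\cap\partial\conv K$. After an affine change we have $\lambda=0$ and ${\rm Im}\,\varphi\ge0$. Suppose first that $\varphi(w_n)\to0$ with $|w_n|\to1$. A corresponding limit symbol $\psi$ has $\psi(0)=0$, and it is real by the maximum principle. The interval $\sigma(T_\psi)\subset K$ contains $0$ and $E(\psi)\subset E(\varphi)$. Thus $0\in K_1$.

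Otherwise $|\varphi|\ge2d>0$ near $\bbT$. Since $0\in\partial K$, there are unit vectors $u_n$, tending weakly to zero, with $T_\varphi u_n\to0$. Then $\int|u_n|^2\,{\rm Im}\,\varphi\to0$. Let $Y_R$ be the set of centers of hyperbolic discs of radius $R$ on which $|{\rm Re}\,\varphi|\ge d$. By Harnack's inequality, $Y_R$ contains all points close enough to $\bbT$ at which ${\rm Im}\,\varphi$ is small enough. So the mass of $u_n$ outside $Y_R$ tends to zero.

Let $s={\rm sgn\,Re}\,\varphi$. The kernel of $[s,P]1_{Y_R}$ vanishes where $\varrho<R$, and $R$ is arbitrary. Lemma \ref{lemSch} therefore gives $(1-P)su_n\to0$. It follows that
$$
{\rm Re}\,(T_\varphi u_n|Psu_n)=\int|{\rm Re}\,\varphi|\,|u_n|^2+o(1)\ge d+o(1),
$$
a contradiction. \ $\Box$

\section{Harmonic symbol with prescribed essential spectrum: statement and reduction.}

\begin{theorem}\label{thS}
Let $\Omega\subset\bbC$ be a bounded domain and let $L\subset\conv\Omega$ be compact. Then there is a bounded harmonic function $\varphi$ on $\bbD$ with $\ess(T_\varphi)=\overline\Omega\cup L$.
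\end{theorem}

\begin{corollary}\label{cor}
Let $K\subset\bbC$ be compact and nonempty.

$(a)$ The set $K$ is a Hausdorff limit of essential spectra of Bergman-Toeplitz operators with bounded harmonic symbols if and only if $K\subset\conv K_0$ for some component $K_0$ of $K$.

$(b)$ Assume that $K$ has finitely many components, each a point or the closure of a domain. Then $K$ is such an essential spectrum if and only if \eqref{1.1} holds.
\end{corollary}

Proof. Necessity follows from Theorem \ref{thN}; for $(a)$ one passes to a Hausdorff convergent subsequence of the distinguished components. For sufficiency in $(a)$, let $\Omega$ be the $\varepsilon$-neighborhood of $K_0$ and $L=K$. In $(b)$, either $K$ is a point and a constant symbol will do, or $K_0=\overline\Omega$ and we take $L=K\setminus K_0$. \ $\Box$

\medskip

Theorem \ref{thS} rests on the following result about one eigenvalue.

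\begin{theorem}\label{thE}
Let $\Omega_1\supset\overline\Omega_0$ be open. Let $Y$ be an open disc which meets $\conv\Omega_0$ and satisfies $\overline Y\cap\overline\Omega_1=\emptyset$. Then there is $\varphi\in\cS$ such that $\sigma(T_\varphi)\setminus\Omega_1$ is a single simple eigenvalue, which lies in $Y$.
\end{theorem}

Proof of Theorem \ref{thS}, assuming Theorem \ref{thE}. Fix $c\in\Omega$ and let $L'=L\setminus\Omega$. For $\lambda\in L'$ choose a Jordan domain $\Omega_0\ni c$ with $\overline\Omega_0\subset\Omega$ and $\lambda\in\conv\Omega_0$; a thin neighborhood of a suitable polygonal arc will do. Put $4d={\rm dist}(\Omega_0,\partial\Omega)$, let $\Omega_1$ be the $d$-neighborhood of $\Omega_0$, and let $Y=B(\lambda,d)$. Theorem \ref{thE} and Lemma \ref{lemPos} give a symbol $c+f$, $f\in\cC$, with an eigenvalue $\mu\in Y$ and all other spectrum in $\Omega_1$.

For $\lambda'\in Y$ put $c'=c+\lambda'-\mu$. Then $c'+f$ maps $\bbR$ into $\Omega$, and $\sigma(T_{c'+f})\setminus\Omega=\{\lambda'\}$. Finitely many such discs $Y$ cover $L'$. Hence there is a sequence of these symbols $c_n+f_n$, with $f_n$ in a finite set, whose distinguished eigenvalues lie in $L'$ and have $L'$ as their cluster set. (If $L'$ is empty, take $c_n=c$, $f_n=0$.)

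Choose a $C^1$-path $\Gamma:[0,\infty)\to\Omega$ with $\Gamma'\to0$ and cluster set $\overline\Omega$, which equals $c_n$ on $[t_n-1,t_n+1]$ for a rapidly increasing sequence of large numbers $t_n$. Define
$$
\varphi(x)=\Gamma(\log\langle x\rangle)+\sum_nf_n(x-e^{t_n}),\qquad x\in\bbR .
$$
This function is uniformly continuous and has values in $\Omega$. The Poisson extension of its first term is $\Gamma(\log\langle z\rangle)+o(1)$ as $z\to\infty$, and the $n$th summand is $O(\langle z-e^{t_n}\rangle^{-3})$.

A sequence staying at bounded hyperbolic distance from the points $e^{t_n}+i$ therefore produces, up to conformal maps, limits of subsequences of $c_n+f_n$. All other limit symbols are constants in $\overline\Omega$, and every such constant occurs. Lemma \ref{lemH} gives $\ess(T_\varphi)=\overline\Omega\cup L'$. \ $\Box$

\medskip

The main technical step is the following. The essential point is that $O$ does not depend on $\psi$.

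\begin{proposition}\label{prR}
Let $\cW\supset\overline\Omega_0$ be open and let $a\in\partial\cW$ be accessible. Assume that, for some $\varphi\in\cS$, the set $\sigma(T_\varphi)\setminus\cW$ consists of the simple eigenvalue $a$. Then $a$ has a neighborhood $O$ with the following property.

Let $\psi\in\cS$, let $\mu_1,\ldots,\mu_k$ be the eigenvalues of $T_\psi$ outside $\cW$, counted with multiplicity, and assume $\mu_1\in O$. Then there are $\psi'\in\cS$ such that the spectrum of $T_{\psi'}$, counted with multiplicity, consists of a part in $\cW$ and eigenvalues $\mu_2',\ldots,\mu_k'$ arbitrarily close to $\mu_2,\ldots,\mu_k$.
\end{proposition}

Proof of Theorem \ref{thE}, assuming Proposition \ref{prR}. For open sets $Z$ with $\Omega_1\subset Z\subset\bbC\setminus\overline Y$, let ${\sf P}(Z)$ be the statement that some $T_\varphi$, $\varphi\in\cS$, has one simple eigenvalue in $Y$ and the rest of its spectrum in $Z$. We must prove ${\sf P}(\Omega_1)$.

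Call an open set $O\subset\bbC\setminus\overline Y$ {\it removable} if ${\sf P}(Z\cup O)$ implies ${\sf P}(Z)$ for all such $Z$. The set $\Omega_1$ is removable, and so are finite unions of removable sets. By compactness of spectra, the union $\cW$ of all removable sets is removable. Let
$$
\cG=\{\varphi\in\cS(\Omega_1):\ \sigma(T_\varphi)\subset\cW\}.
$$
This set is open and contains the constant $c$.

We show that $\cG\ne\cS(\Omega_1)$. Since $\Omega_0$ is connected, there is a trigonometric polynomial $g\in\cS$ with mean value $\hat g(0)\in Y$. The Toeplitz operator with symbol $g(z^m)$ is reduced by the closed span of the monomials $z^{jm}$, $j\ge0$. Its matrix on this subspace is
$$
\hat g(j-k)\Big(\frac{m\min(j,k)+1}{m\max(j,k)+1}\Big)^{1/2}.
$$
As $m\to\infty$, it converges in norm to the matrix of $\hat g(0)\oplus T_g$, and $\hat g(0)$ is isolated in the spectrum of this limit. So $T_{g(z^m)}$ has an eigenvalue in $Y$ for large $m$. The same holds for nearby symbols in the dense set $\cS(\Omega_1)$.

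By Lemma \ref{lemGen}, $\cG$ has a boundary point $\varphi$ in $\cS(\Omega_1)$. Choose it with the least possible number $k\ge1$ of eigenvalues $\lambda_1,\ldots,\lambda_k$ outside $\cW$. They all lie on $\partial\cW$.

Suppose $k\ge2$. The differentials of $\lambda_1,\lambda_2$ are linearly independent, since $d\lambda_i(1)=1$ and $d\lambda_i(\varphi)=\lambda_i$. Being absolutely continuous, they remain independent on $\{h:h(1)=0\}$. So from a nearby point of $\cG$ there is a short path in $\cS(\Omega_1)$ along which $\lambda_2$ is constant and $\lambda_1$ moves to $\lambda_1(\varphi)$. The first point of this path outside $\cG$ contradicts the minimality of $k$. Hence $k=1$.

Small changes of $\varphi$ move $\lambda_1$ to any nearby point and keep the rest of the spectrum in $\cW$. If $\lambda_1\in\overline Y$, we obtain ${\sf P}(\cW)$, and hence ${\sf P}(\Omega_1)$.

Otherwise we move $\lambda_1$ to an accessible point $a\notin\overline Y$, namely a point of $\partial\cW$ nearest to some point of $\cW$ close to $\lambda_1$. Let $O$ be given by Proposition \ref{prR}, and shrink it to miss $\overline Y$. Take a symbol which verifies ${\sf P}(Z\cup O)$, and apply the proposition as long as there is an eigenvalue in $O\setminus\cW$. Each application keeps exactly one eigenvalue in $Y$, keeps the other spectrum in $Z\cup O\cup\cW$, and lowers the number of eigenvalues outside $\cW$. After finitely many steps we get ${\sf P}(Z\cup\cW)$, and hence ${\sf P}(Z)$. Thus $O$ is removable and $a\in\cW$, a contradiction. \ $\Box$

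\section{Harmonic symbol with prescribed essential spectrum: removal of an eigenvalue.}

It remains to prove Proposition \ref{prR}. By Lemma \ref{lemPos} a resonator exists, so Lemma \ref{lemRes} applies. We choose a small $\varepsilon$, then $\Lambda\ge\varepsilon^{-2}$, and then $\delta$, all independently of $\psi$. The constants in $O(\varepsilon)$ and $O(\varepsilon^2)$ below are absolute. Given $\psi$, we then choose a scale $\ell$, a degree $n$, and finally the length $N$ of the chain.

\smallskip

{\bf Step $1^\circ$. A chain which imitates two Jordan blocks.} For $m_1,m_2,m_3\ne0$ define the column vectors
$$
\bn=\Big(\frac{2m_1}3,\frac{3m_2}2,\frac{m_3}6\Big),\quad \br=(m_1,m_2,m_3),\quad \bs=\Big(m_1,\frac{m_2}4,\frac{m_3}{16}\Big),
$$
and put $w_i=\bn_i^2$. Let $\Pi=I-\bn\bn^T/\bn^T\bn$, where $T$ denotes transposition. The off-diagonal entries of the $j$th diagonal block of $M^0$ are those of $\bn_j\bn_j^T$. Moreover, $M^0_{j+1,j}=\Lambda^{-1}\bs_{j+1}\br_j^T+O(\Lambda^{-2})$. With $W=w_1w_2w_3/(w_1+w_2+w_3)$, Lagrange's identity gives
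\begin{align*}
\br^T\Pi\br&=\frac W{36}\Big(\frac{1024}{w_1}+\frac{729}{w_2}+\frac{25}{w_3}\Big),\\
\bs^T\Pi\bs&=\frac W{576}\Big(\frac{25}{w_1}+\frac{729}{w_2}+\frac{1024}{w_3}\Big),\\
\br^T\Pi\bs&=\frac W{144}\Big(\frac{160}{w_1}-\frac{729}{w_2}+\frac{160}{w_3}\Big).
\end{align*}
Consider the point
$$
w^0=\frac\nu{1369}(1049,-729,1049).
$$
There $\bn^T\bn=\nu$, the first two expressions vanish and have independent differentials, and the third has a value $\tau\ne0$. So for small $\alpha,\beta$ we can choose the $m_i$ holomorphically, with $(w_1,w_2,w_3)$ near $w^0$, such that
$$
\br^T\Pi\br=\tau\alpha,\qquad\bs^T\Pi\bs=\tau\beta .
$$
The vectors $\bff=\Pi\bs$ and $\bb=\Pi\br$ form a basis of the range of $\Pi$. The three columns of $\Pi$ are pairwise independent. Hence for any $\alpha',\beta'$ there is a unique $p'\in\bbC^3$ with
$$
\Pi\diag(p')\Pi=\alpha'\bff\bff^T+\beta'\bb\bb^T .
$$

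Let $t=(\alpha_j,\beta_j,\alpha_j',\beta_j')_{j=1}^N$ have entries of modulus at most $\varepsilon$. In the $j$th cell use the corresponding numbers $m_i$ and
$$
p_{(j,i)}=w_i+\Lambda^{-1}(p_i'+|\tau|\nu/4).
$$
Lemma \ref{lemRes} supplies the functions $g_v$, continuously in $t$, from a fixed family $\cF$ with $\Sigma_0\subset\cW$. For small $\delta$, Lemma \ref{lemTB} yields
$$
M=\bigoplus_j\bn_j\bn_j^T+\Lambda^{-1}\big(M^1+|\tau|\nu/4\big)+O(\Lambda^{-2}).
$$
Here $M^1$ is symmetric and block tridiagonal, with $M^1_{jj}=\diag(p')$ and $M^1_{j+1,j}=\bs_{j+1}\br_j^T$.

The Riesz projection of $M$ for the disc $B(0,1/2)$ is $\widetilde\Pi=\Pi+O(1/\Lambda)$, where now $\Pi=\bigoplus\Pi_j$. Conjugation by $\widetilde\Pi\Pi+(I-\widetilde\Pi)(I-\Pi)=I+O(1/\Lambda)$ splits $M$ into two parts. The part on $\ker\Pi$ is $\nu+O(\varepsilon)$. The other part is $\Lambda^{-1}(\Pi M^1\Pi+|\tau|\nu/4)+O(\Lambda^{-2})$. With $\tau_j=\br_j^T\Pi_j\bs_j=\tau+O(\varepsilon)$, we have
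\begin{align*}
\Pi M^1\bff_j&=\tau_j\bff_{j+1}+\tau\beta_j\bb_{j-1}+\tau_j\beta_j'\bb_j+\tau\alpha_j'\beta_j\bff_j,\\
\Pi M^1\bb_j&=\tau_j\bb_{j-1}+\tau\alpha_j\bff_{j+1}+\tau_j\alpha_j'\bff_j+\tau\beta_j'\alpha_j\bb_j .
\end{align*}

Introduce the spectral variable $\zeta$ by
$$
\lambda=a+\delta^2\Lambda^{-1}(|\tau|\nu/4+\tau\zeta).
$$
In this variable, and in the basis $(\bff_j),(\bb_j)$, the second part is a $2\times2$ block matrix $L$ with
\begin{equation}\label{6.1}
\begin{aligned}
L_{11}&=S+O(\varepsilon),&L_{12}&=\cT_1+O(\varepsilon^2),\\
L_{21}&=\cT_2+O(\varepsilon^2),&L_{22}&=S^T+O(\varepsilon).
\end{aligned}
\end{equation}
Here $e_j$ is the standard basis of $\bbC^N$, $e_0=e_{N+1}=0$, and
$$
Se_j=e_{j+1},\quad\cT_1e_j=\alpha_j'e_j+\alpha_je_{j+1},\quad\cT_2e_j=\beta_j'e_j+\beta_je_{j-1}.
$$
We have $|\zeta(a)|=1/4$, and we set
$$
O=\{\lambda:\ |\zeta(\lambda)-\zeta(a)|<1/16\}.
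$$
Since $a$ is accessible, the discs $|\zeta|\le1/8$ and $|\lambda-a-\delta^2\nu|\le\delta^2/2$ lie in $\cW$ for small $\delta$. Let $\Sigma\subset\cW$ be the union of the latter disc and a fixed compact neighborhood of $\Sigma_0$. It does not meet $|\zeta|\le1$.

From now on, {\it uniform} means independent of $n$, $N$ and all variable data, for fixed $\varepsilon,\Lambda,\delta$. Call a holomorphic operator function {\it tame} if it has the form $(\lambda-c)^{-1}+VF(\lambda)$ with $F(\lambda):\cA_+\to\cA_-$ uniformly bounded. The identity
$$
(\lambda-c)(\lambda-T)^{-1}(1-Q)=1-Q+V(\lambda-T)^{-1}(1-Q)
$$
and Lemma \ref{lemTB} show that, outside $\Sigma$,
\begin{equation}\label{6.2}
(\lambda-T)^{-1}=R_1(\lambda)+\cJ(\zeta-L)^{-1}\cJ'
\end{equation}
with $R_1$ tame. Here $\cJ$ sends coordinates to the corresponding element of the range of $Q$, and $\cJ'$ is $\Lambda/(\delta^2\tau)$ times the coordinate map of the corresponding spectral projection. The map $\cJ':\cA_+\to E_+$ is uniformly bounded, and $\cJ$ is $V$ times a uniformly bounded map $E_-\to\cA_-$.

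\smallskip

{\bf Step $2^\circ$. A model resolvent.} Let $A=S+O(\varepsilon)$ and $B=S^T+O(\varepsilon)$. For small $\varepsilon$, the norms of $A$ on $E_-$ and of $B$ on $E_+$ are below $1/40$. So both resolvents are uniformly bounded from $E_+$ to $E_-$ for $|\zeta|\ge1/20$. Put
$$
H=(I+S(B-S^T))^{-1},\qquad\Psi_0=0,\quad\Psi_1=He_1,\quad\Psi_{l+1}=HS\Psi_l\quad(l\ge1).
$$
Then $\|H\|_*\le2$, $\|\Psi_l\|_{E_-}\le50^{-l}$, and $e_1^T\Psi_l=\delta_{l1}$. From $SB=H^{-1}-e_1e_1^T$ we get $S(B\Psi_l-\Psi_{l-1})=0$. Thus $B\Psi_l-\Psi_{l-1}$ is a multiple of $e_N$. It is also the first column of a matrix with $\|\cdot\|_*\le C_l$, so its norm in $E_+$ is at most $C_l'\gamma^{-N}$. Consequently,
\begin{equation}\label{6.3}
(\zeta-B)^{-1}\Psi_l=\zeta^{-l}\sum_{m=1}^l\zeta^{m-1}\Psi_m+O_l(\gamma^{-N}).
\end{equation}
Define $\Phi_l$ in the same way, with $A^T$ in place of $B$. For $|\zeta|\le1$ put $\Psi(\zeta)=\sum_{m\ge1}\zeta^{m-1}\Psi_m$, and define $\Phi(\zeta)$ likewise. These vectors are bounded in $E_-$ and have first entry one.

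Let $\theta_3\in(2/5,1/2)$. For $G(\zeta)=\sum_{k=2}^nc_k\zeta^{-k}$ set
$$
\|G\|=\sum_k|c_k|\theta_3^{-k},\qquad D_G=\sum_kc_k\Psi_{\lfloor k/2\rfloor}\Phi_{\lceil k/2\rceil}^T .
$$
Since $\|SXS^T\|_*\le\|X\|_*$ for every $X$, the matrix multiplying $c_k$ has norm at most $C2^k$. Hence
\begin{equation}\label{6.4}
\|D_G\|_*\le C\|G\|
\end{equation}
with an absolute constant.

Let $\|G\|\le1$, and let $N$ be so large, depending on $n$, that the errors in \eqref{6.3} contribute at most one to the following estimates. Then $(\zeta-B)^{-1}D_G(\zeta-A)^{-1}$ is uniformly bounded from $E_+$ to $E_-$ for $|\zeta|\ge\theta_3$. For $1/20\le|\zeta|\le1$, the main term in \eqref{6.3} is $\zeta^{-l}\Psi(\zeta)+O(50^{-l})$ in $E_-$. There the same product equals $G(\zeta)\Psi(\zeta)\Phi(\zeta)^T$ plus a uniformly bounded operator.

Let $\|X_1\|_*,\|X_2\|_*\le\varepsilon$, and define
$$
\Theta=\begin{pmatrix}I&X_1\\X_2&I\end{pmatrix},\qquad
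R(\lambda)=R_1(\lambda)+\cJ\Theta\begin{pmatrix}\zeta-A&0\\-D_G&\zeta-B\end{pmatrix}^{-1}\Theta^{-1}\cJ' .
$$
We have shown that $R$ is tame for $\lambda\notin\Sigma$, $|\zeta|\ge\theta_3$. For $1/20\le|\zeta|\le1$,
\begin{equation}\label{6.5}
R=R_0+G(\zeta)(\cdot|y_\zeta)x_\zeta ,
\end{equation}
where $R_0$ is tame and
$$
x_\zeta=\cJ\Theta\begin{pmatrix}0\\\Psi(\zeta)\end{pmatrix},\qquad(h|y_\zeta)=(\Phi(\zeta)^T,0)\,\Theta^{-1}\cJ'h .
$$
Up to fixed nonzero factors, both functions have the form in Lemma \ref{lemTB}$(iii)$, with coefficient vector $\bb_1+O(\varepsilon)$ in the first cell. (For $y_\zeta$, note that $\tau^{-1}\bb_1^T+O(\varepsilon)$ is the coordinate functional of $\bff_1$.) The sum in \eqref{3.1} is then $\Lambda^{-1}(\bs_1^T\bb_1+O(\varepsilon))=\Lambda^{-1}(\tau+O(\varepsilon))$. Thus $|x_\zeta(0)|$ and $|y_\zeta(0)|$ are uniformly bounded above and away from zero.

\smallskip

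{\bf Step $3^\circ$. Attaching the given symbol.} By Lemmas \ref{lemGen} and \ref{lemPos}, we may replace $\psi$ by $c+g$, $g\in\cC$, where all eigenvalues outside ${\rm int}\,\Sigma$ are simple and have nonzero coupling constants. We call them the {\it old} eigenvalues. The $\mu_i$ move arbitrarily little, so they stay outside $\Sigma\cup\{|\zeta|\le1/8\}$, and still $\mu_1\in O$. Let $V_\ell=T_{g(\cdot/\ell)}$, where $\ell\to0$.

By \eqref{2.2}, $V_\ell:\cA_-\to\cA_+$ is bounded independently of $\ell$. Also, $V_\ell$ is unitarily equivalent to $T_g$ on $A^2(\bbH)$. Hence $1-V_\ell/(\lambda-c)$ has a uniformly bounded inverse on $\cA_+$ outside $\Sigma$ and fixed small discs around the old eigenvalues.

By Lemma \ref{lemTB}$(iii)$, H\"older's inequality on $B_1$, and \eqref{2.2} outside $B_1$, the norm of $V_\ell V:\cA_-\to\cA_+$ is $O(\ell^{1/2})$. So for every tame $R'$,
\begin{equation}\label{6.6}
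1-V_\ell R'=1-V_\ell/(\lambda-c)+O(\ell^{1/2})\qquad\text{on }\cA_+ .
\end{equation}
By Lemma \ref{lemGS}, this family has one simple characteristic value near each old eigenvalue in the interior of its domain, and none away from the old eigenvalues.

Consider
$$
\rho(\zeta)=\big((1-V_\ell R_0)^{-1}V_\ell x_\zeta\,\big|\,y_\zeta\big).
$$
We claim that, uniformly away from the old eigenvalues,
\begin{equation}\label{6.7}
\begin{gathered}
\rho=\ell^2x_\zeta(0)\overline{y_\zeta(0)}\,(\rho_0+o(1)),\\
\rho_0=\int_\bbH g+\big((\lambda-c-T_g)^{-1}Pg\,\big|\,P\bar g\big).
\end{gathered}
\end{equation}
Indeed,
$$
\rho=(V_\ell x_\zeta|y_\zeta)+\big(R_0(1-V_\ell R_0)^{-1}V_\ell x_\zeta\,\big|\,V_\ell^*y_\zeta\big).
$$
By equicontinuity and \eqref{2.2}, the first term gives the integral in $\rho_0$. For the same reasons, with $U_\ell h=\ell^{-1}h(\cdot/\ell)$, we have in $\cA_+$
$$
\ell^{-1}V_\ell x_\zeta=x_\zeta(0)U_\ell Pg+o(1),\qquad\ell^{-1}V_\ell^*y_\zeta=y_\zeta(0)U_\ell P\bar g+o(1).
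$$
Finally, the $L^4$-bound gives $(Vh|U_\ell P\bar g)=O(\ell^{1/2})\|h\|_{\cA_-}$. Together with \eqref{6.6}, this allows us to replace both occurrences of $R_0$ by $(\lambda-c)^{-1}$, and \eqref{6.7} follows.

At an old eigenvalue, $\rho_0$ has a simple pole in $\lambda$ with residue $\int g\overline{u^*}\int gu\ne0$. Choose $1/20<\theta_1<\theta_2<1/8$ and $\theta_3$ so that $\rho_0$ has no zeros or poles on the three circles $|\zeta|=\theta_i$. Let $\mathbb A=\{\theta_1\le|\zeta|\le\theta_3\}$.

We now fix a small $\ell$. By \eqref{6.7} and the argument principle, every $\rho$ has the following properties. Its poles in $\mathbb A$ are simple and are exactly the characteristic values of $1-V_\ell R_0$. Its zeros in $\mathbb A$ are close to those of $\rho_0$. In fixed neighborhoods of the three circles, $\rho$ and $1/\rho$ are uniformly bounded. Denote by $\zeta_1$ the pole near $\zeta(\mu_1)$.

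\smallskip

{\bf Step $4^\circ$. Choice of $G$.} We construct $G_\rho=\sum_{k\ge2}c_k\zeta^{-k}$, depending continuously on $\rho$, such that $\|G_\rho\|\le\varepsilon^3$ and
\begin{equation}\label{6.8}
1-\rho G_\rho=\frac{\zeta}{\zeta-\zeta_1}\,e^{v}\qquad\text{on }\mathbb A ,
\end{equation}
where $v$ is holomorphic in the interior and uniformly bounded.

Let $q$ be the monic polynomial whose zeros are those of $\rho$ in $\mathbb A$, with multiplicities. Join $0$ to $\zeta(\mu_1)$ by a fixed path in $B(0,1/3)$ avoiding the zeros of $\rho_0$ in $\mathbb A$, and continue by a short segment to $\zeta_1$. For a large integer $m$ put
$$
v_0(\zeta)=\int_0^{\zeta_1}\Big(\frac s\zeta\Big)^m\frac{q(\zeta)}{q(s)}\,\frac{ds}{\zeta-s}.
$$
The difference $v_0-\log(\zeta/(\zeta-\zeta_1))$ is holomorphic for $\zeta\ne0$, and $v_0$ is divisible by $q$ near the zeros of $q$. As $m\to\infty$, $v_0$ tends uniformly to zero in the Wiener algebra of the circle $|\zeta|=\theta_3$.

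Choose the integer $l$ so that $q\zeta^{l+1}/\rho$ has winding number zero on this circle. For $h$ in the analytic part of the Wiener algebra set
$$
G_\rho=\big(1-\exp(v_0+q\zeta^lh)\big)/\rho .
$$
This function is holomorphic in the interior of $\mathbb A$ and satisfies \eqref{6.8}. It has the required Laurent expansion if and only if $P_+(\zeta G_\rho)=0$, where $P_+$ is the projection onto nonnegative powers.

At $v_0=h=0$, the derivative of this equation is $h\mapsto-P_+(q\zeta^{l+1}h/\rho)$. It has a uniformly bounded inverse by Wiener-Hopf factorization, because its symbol has a uniformly bounded holomorphic logarithm near the circle. For large $m$, the contraction principle gives a solution $h=O(\|v_0\|)$, continuous in $\rho$. We fix $m$ so large that $\|G_\rho\|\le\varepsilon^3$.

The functions $G_\rho$ are uniformly bounded on $|\zeta|=\theta_1$. So their partial sums $G_{\rho,n}$ converge on $|\zeta|\ge\theta_2$, uniformly in $\rho$. Let $d$ be the monic polynomial whose zeros are the poles of $\rho$ in $\mathbb A$. By \eqref{6.8} and Rouch\'e's theorem we can fix $n$ such that, for every $\rho$, the function
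\begin{equation}\label{6.9}
d\,(1-\rho G_{\rho,n})
\end{equation}
has in $\theta_2\le|\zeta|\le\theta_3$ one simple zero near each old eigenvalue there other than $\mu_1$, and no other zeros. We now fix $N$ as required in Step $2^\circ$.

\smallskip

{\bf Step $5^\circ$. Tuning the chain.} Consider the finite dimensional compact convex set of all $(t,X_1,X_2,D,G)$, where $G$ is as in Step $2^\circ$ and
$$
\|t\|_\infty,\ \|X_1\|_*,\ \|X_2\|_*\le\varepsilon,\qquad\|D\|_*\le\varepsilon^2,\qquad\|G\|\le\varepsilon^3 .
$$
Define $A=L_{11}+L_{12}X_2-X_1D$ and $B=L_{22}+L_{21}X_1$. By \eqref{6.1}, Steps $2^\circ$--$4^\circ$ apply to these data. The equation
\begin{equation}\label{6.10}
L\Theta=\Theta\begin{pmatrix}A&0\\D&B\end{pmatrix}
\end{equation}
holds in the diagonal blocks by definition. Its other two blocks read
\begin{equation}\label{6.11}
SX_1-X_1S^T+\cT_1=F_1,\qquad S^TX_2-X_2S+\cT_2=F_2 ,
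\end{equation}
where $F_1,F_2=O(\varepsilon^2)$ are continuous functions of the data.

The linear map $(t,X_1,X_2)\mapsto(F_1,F_2)$ given by the left sides has a right inverse bounded by an absolute constant. To see this, let $e_{jk}$ be the matrix units. Then
$$
Se_{jk}-e_{jk}S^T=e_{j+1,k}-e_{j,k+1},\qquad S^Te_{jk}-e_{jk}S=e_{j-1,k}-e_{j,k-1}.
$$
Each $\cT_i$ has one free entry on each antidiagonal, on or next to the main diagonal. By the two identities, any entry can be moved along its antidiagonal to this position. A diagonal $j-k=l$ with entries bounded by one is moved by a matrix $X_i$ with entries bounded by one and supported in $|j-k|\le|l|$. Its norm is at most $C\gamma^{2|l|}$, as required.

Map the data to the point whose first three components are this right inverse applied to $(F_1,F_2)$, and whose last two components are $D_G$ and $G_{\rho,n}$. The map is continuous. By \eqref{6.4} it sends our convex set into itself if $\varepsilon$ is small. Brouwer's theorem gives a fixed point. There \eqref{6.10} holds, $D=D_G$ and $G=G_{\rho,n}$. By \eqref{6.2}, the model $R(\lambda)$ is then the true resolvent $(\lambda-T)^{-1}$ for $\lambda\notin\Sigma$, $|\zeta|\ge1/20$.

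\smallskip

{\bf Step $6^\circ$. Conclusion.} Let $f$ be the symbol of the chain at the fixed point, and put
$$
\psi'=c+f+g(\cdot/\ell).
$$
The supports on $\bbR$ are disjoint, so $\psi'$ is conformally equivalent to an element of $\cS$. We have $\lambda-T_{\psi'}=(1-V_\ell R)(\lambda-T)$. Since $V_\ell$ maps $A^2(\bbH)$ into $\cA_+$, the characteristic values of $1-V_\ell R$ and their multiplicities are the same on the two spaces.

For $\lambda\notin\Sigma$ and $|\zeta|\ge\theta_3$, the function $R$ is tame. By \eqref{6.6}, $T_{\psi'}$ has one simple eigenvalue near each old eigenvalue in this region, and no spectrum there away from the old eigenvalues. For $\theta_2\le|\zeta|\le\theta_3$, formula \eqref{6.5} and Lemma \ref{lemGS} show that the eigenvalues of $T_{\psi'}$ are the zeros of \eqref{6.9}. Here all old eigenvalues persist except $\mu_1$.

The displacements can be made arbitrarily small, so old eigenvalues in $\cW$ stay in $\cW$. All remaining spectrum lies in $\Sigma\cup\{|\zeta|\le\theta_2\}\subset\cW$. This proves Proposition \ref{prR}, and with it Theorems \ref{thE} and \ref{thS}. \ $\Box$

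\end{document}
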